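\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Monte Carlo generation of fully unitarized\\ Exclusive Double Diffractive Events at optimal cost.}

\vskip 1cm
{\bf Abstract}
\end{center}

\begin{quote}
An algorithm is given which generates unit-weight Exclusive Double Diffractive Events (EDDE), with absorption included at the amplitude level, and never evaluates the rescattering integrals. It needs only an upper bound on their integrand. For any spin of the central system and any number of eikonal channels and loops, an error $\varepsilon$ in the event distribution is guaranteed at $(2+o(1))\,\eta^{-1}\ln(1/\varepsilon)$ calls of the ``bare'' amplitude per event, where $\eta$ is the hit-or-miss efficiency of the bound. Under the same assumptions no generator can improve this cost by more than a factor $1+0.4\eta+o(1)$. For smooth amplitudes a second version has zero error and finite mean cost.
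\end{quote}

\begin{center}
{\bf Keywords}

\vskip 0.2cm
Exclusive Double Diffractive Events -- Regge-eikonal model -- absorptive corrections -- event generator -- Bernoulli factory
\end{center}

\section{Introduction}

An event generator works with probabilities, and quantum theory supplies amplitudes. At small distances the passage from one to the other is often direct: a matrix element is calculated, squared and compared with a random number.

At large distances the passage is harder. A diffractive amplitude is what remains after a wave and its absorbed part have almost cancelled. The absorbed part is an integral over loop momenta, and near a diffractive dip the cancellation can be complete. The distributions of tagged protons in $p+p\to p+X+p$, which are used to determine the spin and parity of $X$, are shaped by this interference.

Existing generators treat it in several ways. EDDE~\cite{edde,edde2} takes the proton variables from distributions prepared for a fixed list of central states, and ExDiff~\cite{exdiff} interpolates tables calculated beforehand. The most complete treatments are those of SuperChic~\cite{sc} and GRANIITTI~\cite{gr}, where the proton--proton rescattering integral is kept fully differential and is evaluated numerically. As far as we know, none of these methods comes with a bound on the error of the generated distribution. The cost of a quadrature also grows quickly with the number of loops, and with pion--proton rescattering~\cite{ls,pipi} the amplitude of Ref.~\cite{pipi} is an eight-dimensional integral. Sampling a loop momentum together with the event removes the quadrature but gives negative weights~\cite{kk}. Unweighting with surrogates~\cite{nn} still needs the full weight of each accepted event.

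Acceptance with a probability that is known only through random estimates is studied under the name of ``Bernoulli factories''~\cite{ko,np,lat,huber}. The function needed for a squared amplitude is $(2p-1)^2$, where $p$ is the unknown bias of a coin. It vanishes at $p=1/2$, so by the theorem of Keane and O'Brien~\cite{ko} it has no exact factory. The closest ideas to ours are the approximate random-walk factory for $2p$ of Nacu and Peres~\cite{np}, the early termination of walks used by Lee and Valiant~\cite{lv}, and Wald's sequential tests~\cite{wald}. Polylogarithmic dependence on the error was recently obtained for log-concave densities with noisy queries of the logarithmic gradient~\cite{ccdr}, a setting in which interference zeros do not arise.

In the present paper the rescattering integral is replaced by a pair of random walks, one for the amplitude and one for its conjugate. An exact reflection identity for this pair gives explicit bounds on the error and on the cost (Theorem~1). We then prove a matching lower bound for arbitrary generators (Theorem~2) and remove the error altogether for smooth amplitudes (Theorem~3).

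\section{Physics of EDDE.}

Let $x$ denote the final state of $p+p\to p+X+p$, helicities included. The flux, the phase space and all cuts are absorbed in the measure $dx$, and $\|F\|^2=\int|F|^2dx$. The unitarized amplitude and the cross-section are
\begin{equation}
\label{amp}
A(x)=\int V_x(dq)\,T(x,q),\qquad d\sigma=|A(x)|^2dx .
\end{equation}
Here $T$ is the ``bare'' amplitude and $V_x$ is the known ``soft'' kernel, which includes the $\delta$-function term without rescattering. This form covers the following cases.
\begin{itemize}
\item Initial and final state $pp$ interactions~\cite{edde,edde2}. Then $q$ is a pair of transverse momenta.
\item Multichannel eikonals~\cite{sc}. Then $q$ also contains the labels of the diffractive eigenstates.
\item Rescattering of central particles~\cite{ls,pipi}, which adds further momenta to $q$. The gluon loop of the ``hard'' part can be included in the same way.
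\end{itemize}
One evaluation of $T$ is named a {\it call}, and cost is counted in calls.

As in any hit-or-miss method, a majorant is required. We assume that a positive measure $M_x$ is known such that
\begin{equation}
\label{maj}
|V_x(dq)\,T(x,q)|\le M_x(dq),\qquad H(x)=\int M_x(dq),\qquad \|H\|<\infty .
\end{equation}
We also assume that one can draw $x$ from $H^2dx/\|H\|^2$ and $q$ from $M_x/H(x)$. Theorem~1 uses nothing else about $T$.

Since $|A|^2=({\rm Re}\,A)^2+({\rm Im}\,A)^2$, we add to $x$ a two-valued label which selects the real or the imaginary part, and discard it from the final event. Each part may have its own majorant. From now on $A$ and its integrand are real. Define
\begin{equation}
\label{defs}
\zeta(x,q)=\frac{V_x(dq)\,T(x,q)}{M_x(dq)}\in[-1,1],\qquad
m(x)=\frac{A(x)}{H(x)},\qquad
\eta=\frac{\sigma}{\|H\|^2}>0 .
\end{equation}
Thus $m$ is the mean of $\zeta$ over $q$, and $\eta$ is the mean of $m^2$ over $x$. If the integral~(\ref{amp}) were known, one would accept $x$ with probability $m^2$, and $\eta$ would be the efficiency.

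For $pp$ rescattering the majorant is explicit. Let $u=(\Delta_1-\Delta_2)/2$, where $\Delta_{1,2}$ are the transverse momentum transfers. Let $y$ denote the other variables, including $\Delta_1+\Delta_2$. At high energy the initial and final kernels combine into one, and $A(y,u)=\int V(d^2q)\,T(y,u-q)$. If $|V|\le W$ and $|T|\le G$, we take $M_x=W(d^2q)\,G(y,u-q)$, so that $H=W*G$. By Minkowski's inequality $\|W*G\|\le\Lambda\|G\|$, where $\Lambda=\int W$. Before cuts on $u$ this gives
\begin{equation}
\eta\ge\frac{S^2\,\eta_0}{2\Lambda^2}.
\end{equation}
Here $S^2=\sigma/\|T\|^2$ is the survival probability and $\eta_0=\|T\|^2/\|G\|^2$ is the efficiency for the ``bare'' process. The factor 2 is absent for a real integrand. A black Gaussian profile has $\Lambda=2$.

The required draws are elementary for sums of Gaussians. Let $\varphi_v$ be the normalized two-dimensional Gaussian with variance $v$ per axis, with $\varphi_0=\delta^2$. Take $W=\sum_jw_j\varphi_{v_j}$ and $G=\sum_ig_i(y)\varphi_{r_i}$ with positive coefficients. Then
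$$
H=\sum_{i,j}g_iw_j\,\varphi_{r_i+v_j}(u),\qquad
\varphi_a\varphi_b=\frac{\varphi_{ab/(a+b)}}{2\pi(a+b)},
$$
so $H^2$ is a Gaussian mixture in $u$ with an explicit marginal in $y$. To draw $q$, choose $(i,j)$ in proportion to its term in $H$. Then $q$ is Gaussian with mean $uv_j/(r_i+v_j)$ and variance $r_iv_j/(r_i+v_j)$.

The efficiency can be raised if some approximation $T_0$ has a known unitarized amplitude $A_0$. One treats $A_0$ as an atom of the measure in~(\ref{amp}) and bounds only the remainder, $|T-T_0|\le G_1$. Then
\begin{equation}
\label{cv}
H=|A_0|+W*G_1 .
\end{equation}

\section{Program procedures and limits.}

The algorithm has two versions.

\vskip 0.2cm
\underline{General version}:
\begin{itemize}
\item function {\tt STEP(X)} draws $q$ from $M_x/H(x)$ and makes one call. It returns $+1$ with probability $(1+\zeta)/2$ and $-1$ otherwise. Successive values are independent and have mean $m(x)$.

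\item function {\tt SURV(X,L)} decides whether $x$ survives the absorption. The parameter $L\ge4$ sets the accuracy. Put
\begin{equation}
\ell(k)=L-\tfrac12\ln k,\qquad \nu(k)=\frac{2k^2}{\ell(k)},\qquad K=\lceil e^{L/2}\rceil .
\end{equation}
Two walks on the integers start at the origin and take their steps from {\tt STEP(X)}.
\begin{enumerate}
\item Make one step with each walk. If the steps differ, return 0. Otherwise set $k=1$.
\item Both walks are now at distance $k$ from the origin (``level $k$''). Let $n_k$ be the total number of steps made so far. If $n_k\le\nu(k)$ or $k=K$, return 1.
\item Move the first walk until its distance is $k+1$ or $0$, and in the latter case return 0. Do the same with the second walk. Increase $k$ by one and go to 2.
\end{enumerate}

\item procedure {\tt EVENT(L)} draws $x$ from $H^2dx/\|H\|^2$ and calls {\tt SURV(X,L)}. It repeats such trials until the answer is 1, and delivers that $x$ with unit weight.
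\end{itemize}

\underline{Exact version}:
\begin{itemize}
\item function {\tt QUAD(X,l)}, $l=1,2,\dots$, is any deterministic rule which returns a number $m_l$ with $|m_l-m(x)|\le2^{-l}$ and makes at most $c_l$ calls. Only this version needs it.

\item function {\tt LIN(C,$\lambda$)} is Huber's linear factory (\cite{huber}, Theorem~1). Let $C>1$ and $0<\lambda<1$, and suppose that independent coins with unknown success probability $p$ are available, where $Cp<1-\lambda$. The function returns a coin with success probability exactly $Cp$. On average it uses at most $9.5\,C/\lambda$ input coins.

\item function {\tt SURVEX(X)} replaces {\tt SURV} in {\tt EVENT}. Put $a_l=\min(1,2^{4-l})$.
\begin{enumerate}
\item Draw $U$ uniformly in $(0,1)$.
\item For $l=1,2,\dots$: if $U>a_l^2$, return 0. Otherwise calculate $m_l$, and leave the loop if $|m_l|\ge3\cdot2^{-l}$.
\item Apply {\tt LIN}$(2,2^{-l})$ to the coin ``{\tt STEP(X)} and $m_l$ have opposite signs'', and negate the result. If $a_l<1$, feed coins made in this way to {\tt LIN}$(1/a_l,1/2)$. Return the product of two independent copies of the final coin.
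\end{enumerate}
\end{itemize}

The following limits apply. The procedures are specifications: no program has been run, and all numbers below follow from formulae. Arithmetic and random numbers are taken as ideal. The errors refer to the model~(\ref{amp}) and do not include the uncertainty of its eikonal. All costs are mean values, and near a zero of $A$ rare trials are much longer than the mean.

\section{Results.}

The error is measured in total variation. An error $\varepsilon$ means that the probability of passing any set of cuts is correct to within $\varepsilon$.

\subsection{Accuracy and cost.}

\begin{theorem}
Assume~(\ref{maj}). Let $L\ge4$ and $\beta=6L^2e^{-L}$. For every $x$, the probability $g(m)$ that {\tt SURV} returns 1 and the number $N$ of its calls satisfy
\begin{equation}
\label{main}
m^2\le g(m)\le m^2+\beta,\qquad \E N<2L+8 .
\end{equation}
The procedure {\tt EVENT} gives independent unit-weight events with error at most $\beta/\eta$, at fewer than $(2L+8)/\eta$ calls per event on average. Its acceptance probability per trial, multiplied by $\|H\|^2$, lies between $\sigma$ and $\sigma(1+\beta/\eta)$.
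\end{theorem}

To obtain an error $\varepsilon$, choose $L$ so that $\beta=\varepsilon\eta_{\min}$, where $\eta_{\min}$ is any lower bound for $\eta$. As $\varepsilon\to0$, the cost per event is then at most
\begin{equation}
\label{upper}
\frac{2\ln(1/\varepsilon)+O(\ln\ln(1/\varepsilon))}{\eta}.
\end{equation}

\begin{proof}
By symmetry we may take $m\ge0$. The walks stay in a finite interval, so $N$ has an exponential tail uniformly in $m$, and $g$ and $\E N$ are continuous in $m$. It is therefore enough to consider $0<m<1$. Write $m=\tanh\theta$ and $\rho=(1-m)/(1+m)=e^{-2\theta}$.

{\it a) Walks which never return.}
A walk with mean step $m$, started at $h\in(0,k)$, reaches $k$ before $0$ with probability $(1-\rho^h)/(1-\rho^k)$. For mean step $-m$ one replaces $\rho$ by $1/\rho$ (\cite{feller}, Ch.~XIV). So a walk with mean step $m$, started at the origin, reaches $+k$ or $-k$ before returning with the respective probabilities
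\begin{equation}
\label{ruin}
\frac{m}{1-\rho^k},\qquad \frac{m\rho^k}{1-\rho^k}.
\end{equation}
It never returns with probability $m$, and in that case it stays positive.

Imagine both walks continued for ever, and let $R$ be the event that at least one of them returns to the origin. Its complement $\bar R$ has probability $m^2$. On $\bar R$ the function accepts, at level $K$ at the latest. Hence
\begin{equation}
\label{split}
g(m)=m^2+\Pp_m(\mbox{accept},R).
\end{equation}

{\it b) The reflection identity.}
Let $\Pp_*$ be the law in which the first walk has mean step $m$ and the second has mean step $-m$. Consider a history $\omega$ of $n\ge2$ steps, made in the prescribed order, during which both walks stay positive. Let $h_1,h_2$ be their final positions, and let $\bar\omega$ be the mirror image of $\omega$. A step $\pm1$ with mean $m$ has probability $e^{\pm\theta}/(2\cosh\theta)$. With $w=(2\cosh\theta)^{-n}$ we therefore have
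\begin{align*}
\Pp_m(\omega,R)&=w\,e^{\theta(h_1+h_2)}\left[1-(1-e^{-2\theta h_1})(1-e^{-2\theta h_2})\right],\\
\Pp_m(\bar\omega,R)&=w\,e^{-\theta(h_1+h_2)},
\end{align*}
because a return from the negative side is certain. The sum is
\begin{equation}
\label{refl}
\Pp_m(\omega,R)+\Pp_m(\bar\omega,R)=2w\cosh\theta(h_1-h_2)=\Pp_*(\omega)+\Pp_*(\bar\omega).
\end{equation}
The decisions of {\tt SURV} are the same on $\omega$ and $\bar\omega$, and it accepts only when $h_1=h_2$. For such histories $\Pp_*(\omega)=(\cosh\theta)^{-n}\Pp_0(\omega)$, where $\Pp_0$ is the law of unbiased walks. Summing~(\ref{refl}) over the accepting histories and using~(\ref{split}), we obtain the exact formula
\begin{equation}
\label{exact}
g(m)=m^2+\E_0\!\left[(1-m^2)^{N/2};\ \mbox{accept}\right].
\end{equation}
Here $\E[Z;B]$ is the mean of $Z$ times the indicator of $B$. In particular $0\le g(m)-m^2\le g(0)$: the error is largest at a diffractive zero.

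{\it c) The error at a zero.}
Switch off the acceptance rule for the moment. By~(\ref{ruin}), the $\Pp_*$-probability of reaching level $k$ is
\begin{equation}
\label{bk}
\pi_k=\frac{2m^2\rho^k}{(1-\rho^k)^2}=\frac{\tanh^2\theta}{2\sinh^2k\theta}
=\E_0\!\left[(\cosh\theta)^{-n_k};\ \mbox{level $k$ reached}\right].
\end{equation}
The last equality holds for every $\theta>0$. For $k<K$ we use it with $\theta=\ell/k$, where $\ell=\ell(k)\in[3L/4,L]$. If $n_k\le\nu(k)$, then $(\cosh\theta)^{n_k}\le e^{\theta^2\nu(k)/2}=e^{\ell}$. So the $\Pp_0$-probability of acceptance at level $k$ is at most
$$
\frac{e^{\ell}\,\ell^2}{2k^2\sinh^2\ell}=\frac{2\ell^2e^{-\ell}}{k^2(1-e^{-2\ell})^2}\le\frac{2.02\,L^2e^{-L}}{k^{3/2}},
$$
where we used $\ell\ge3$ and $e^{-\ell}=\sqrt k\,e^{-L}$. Level $K$ is reached with $\Pp_0$-probability at most $1/(2K^2)\le e^{-L}/2$. Since $\sum_kk^{-3/2}<2.62$,
$$
g(0)\le(5.3\,L^2+0.5)\,e^{-L}\le\beta .
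$$

{\it d) The cost on $R$.}
Apply~(\ref{refl}) to the histories which are still running after $n$ steps, and sum over $n\ge2$. This gives $\E_m[N;R]\le2+\E_*[N-2]$.

Let $D_k^{\pm}$ be the mean time in which a walk with mean step $\pm m$, started at $k$, reaches $0$ or $k+1$. It ends at $k+1$ with probability $s^+=(1-\rho^k)/(1-\rho^{k+1})$ or $s^-=\rho s^+$, respectively. Wald's identity gives $\pm mD_k^\pm=(k+1)s^\pm-k$. Hence
$$
D_k^++D_k^-=\frac{(k+1)(1-\rho)s^+}{m}=\frac{2(k+1)}{1+\tanh\theta/\tanh k\theta}\le2k,
$$
since $\tanh k\theta\le k\tanh\theta$. Under $\Pp_*$ one walk drifts away from the origin and the other towards it. Therefore
$$
\E_*[N-2]\le\sum_{k<K}2k\,\pi_k=\sum_{k<K}\frac{k\,m^2}{\sinh^2k\theta}\le\sum_{k<K}\frac1{k\,(1+k^2m^2/3)} ,
$$
where we used $\theta\ge m$ and $\sinh^2z\ge z^2+z^4/3$. The last sum is at most $1+\ln(K-1)\le1+L/2$. By comparison with an integral, it is also at most $1+\frac12\ln(1+3/m^2)\le1+\ln(2/m)$. Thus
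\begin{equation}
\label{costR}
\E_m[N;R]\le3+\min\{L/2,\ \ln(2/m)\}.
\end{equation}

{\it e) The cost on $\bar R$.}
Given $\bar R$, the walks are independent Markov chains. The first step is upward, and from $h\ge1$ the probability of an upward step is
$$
\frac{1+m}2\,\frac{1-\rho^{h+1}}{1-\rho^h}\ge\frac{1+m}2 .
$$
So every step has conditional mean at least $m$. Let $\kappa\le K$ be the level of acceptance, and put $z=\E_m[\kappa\,|\,\bar R]$. Optional stopping for the sum of the two positions gives $m\,\E_m[N\,|\,\bar R]\le2z$. Multiplying by $\Pp_m(\bar R)=m^2$,
\begin{equation}
\label{costbar}
\E_m[N;\bar R]\le2mz .
\end{equation}
The function did not accept at level $\kappa-1$, so $N\ge\nu(\kappa-1)$, with $\nu(0)=0$. On $[0,e^{L/2}]$ the function $\nu$ is convex, because $\nu'(k)=4k/\ell(k)+k/\ell(k)^2$ increases. By Jensen's inequality,
\begin{equation}
\label{jensen}
\nu(z-1)\le\E_m[N\,|\,\bar R]\le2z/m .
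\end{equation}

If $z\le1+1/m$, then (\ref{costR}) and (\ref{costbar}) give $\E N\le7+L/2$. Otherwise $\ell(z-1)\le L+\frac12\ln m$, and (\ref{jensen}) gives
$$
z-2\le\frac{(z-1)^2}{z}\le\frac{L+\frac12\ln m}{m}.
$$
In this case
$$
\E N\le(2L+\ln m+4)+(3+\ln(2/m))=2L+7+\ln2 .
$$
This proves~(\ref{main}).

{\it f) The event distribution.}
A trial is accepted with probability $\eta+e$, where $0\le e\le\beta$. The accepted $x$ has density proportional to $A^2+H^2(g-m^2)$, and both terms are non-negative. Its law is thus a mixture of $d\sigma/\sigma$ and another distribution, the latter with weight $e/(\eta+e)\le\beta/\eta$. The trials are independent, so by Wald's identity the mean cost of an event is the mean cost of a trial divided by $\eta+e$.
\end{proof}

\subsection{Optimality.}

We now allow an arbitrary randomized generator which learns about $T$ through calls. It may choose its points adaptively, build tables, train a surrogate and reuse all of this for later events. We say that it is {\it $\varepsilon$-accurate} if the law of each event, given the preceding ones, is within $\varepsilon$ of $d\sigma/\sigma$.

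One purely absorptive loop is enough for the lower bound. Let $V=(\delta^2(q)-\Gamma(q))\,d^2q$ with a Gaussian $\Gamma>0$. Let $x=(y,u)$ and $dx=dy\,d^2u$, where $y\in[0,1]$ and the cuts restrict $u$ to a bounded open window. Let $G=1$ on a square $Q$ outside the window and $G=0$ elsewhere. For real $T$ with $|T|\le G$,
$$
A(y,u)=-\int_Q\Gamma(u-v)\,T(y,v)\,d^2v,\qquad H(u)=\int_Q\Gamma(u-v)\,d^2v .
$$
Fix $0<\gamma<\eta_1<1/2$, and let ${\cal T}$ be the class of those $T$ for which $|\eta-\eta_1|\le\gamma$.

\begin{theorem}
Let $0<\varepsilon\le f\le1/2$ and $\mu^2=\eta_1/(1-f)$. Suppose that for every $T\in{\cal T}$ a generator is $\varepsilon$-accurate and delivers $n$ events with at most $nC$ calls on average, initialization included. Then, for any $n\ge1$,
\begin{equation}
\label{lower}
C\ge\frac{2(1-\varepsilon)\left[\ln(f/\varepsilon)-1\right]}{\mu^2(1+0.4\mu^2)} .
\end{equation}
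In particular, the choice $f=1/\ln(1/\varepsilon)$ gives, as $\varepsilon\to0$,
$$
C\ge\frac{(2-o(1))\ln(1/\varepsilon)}{\eta_1(1+0.4\eta_1)} .
$$
No exact generator has bounded mean cost on ${\cal T}$.
\end{theorem}

Since $\gamma$ may be arbitrarily small, the cost~(\ref{upper}) is optimal in the worst case up to the factor $1+0.4\eta+o(1)$. For strong absorption $\eta$ is small, and even the coefficient 2 cannot be reduced.

\begin{proof}
We may assume $\ln(f/\varepsilon)>1$. The argument is the change of measure used in sequential analysis~\cite{wald}, applied to a random amplitude.

Divide $[0,1]$ into $J$ equal bins and $Q$ into equal cells. Independently, make each bin ``dark'' with probability $f$ and ``bright'' otherwise. On each product of a bin and a cell let $T$ be an independent random sign, with mean $0$ in dark bins and mean $\mu$ in bright ones.

Given the type of the bin, $A(y,u)$ has mean $0$ or $-\mu H(u)$. Its variance is at most $(\max\Gamma)^2|Q|$ times the area of a cell. Let first the cells shrink and then $J\to\infty$. In probability, $\eta\to(1-f)\mu^2=\eta_1$, so $\Pp(T\notin{\cal T})\to0$. The share of $\sigma$ in all dark bins together, and the largest share of any single bin, also tend to zero in probability.

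Interrupt the generator if it asks for more than $N_0$ calls, and let $N_0\to\infty$ after the other two limits. In this proof $o(1)$ refers to these three limits. An interruption has probability at most $nC/N_0+\Pp(T\notin{\cal T})=o(1)$. The mean number of calls is at most $nC+N_0\Pp(T\notin{\cal T})=nC+o(1)$.

Let $p_j$ and $p'_j$ be the probabilities that some event is delivered in bin $j$, given that this bin is bright or dark, respectively. Put $P=\sum_jp_j$ and $P'=\sum_jp'_j$. By $\varepsilon$-accuracy, each event falls in a dark bin or in a previously used bin with probability at most $\varepsilon+o(1)$. Hence
\begin{equation}
\label{PP}
(1-f)P\ge n(1-\varepsilon)-o(1),\qquad fP'\le n\varepsilon+o(1),
\end{equation}
and so $P/P'\ge f/\varepsilon-o(1)$.

Compare the laws of the whole run when bin $j$ is bright and when it is dark. Given the past, the answer to a call has the same law in both cases, unless the call opens a new cell of bin $j$. Such a call contributes the relative entropy
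$$
I=\frac{1+\mu}2\ln(1+\mu)+\frac{1-\mu}2\ln(1-\mu)=\sum_{i\ge1}\frac{\mu^{2i}}{2i(2i-1)}\le\frac{\mu^2}2(1+0.4\mu^2).
$$
The inequality holds because the coefficients with $i\ge2$ add up to $\ln2-\frac12<0.2$.

Let $N_j$ be the number of calls in bin $j$. The chain rule for relative entropy, and its monotonicity under coarse graining, give
$$
I\,\E[N_j\,|\,j\mbox{ bright}]\ge p_j\ln\frac{p_j}{p'_j}+(1-p_j)\ln\frac{1-p_j}{1-p'_j}\ge p_j\ln\frac{p_j}{p'_j}-p_j .
$$
Multiply by $1-f$ and sum over $j$. By the log-sum inequality,
$$
I\,(nC+o(1))\ge(1-f)P\left[\ln(P/P')-1\right].
$$
Together with~(\ref{PP}) this proves~(\ref{lower}). An exact generator is $\varepsilon$-accurate for every $\varepsilon$, which proves the last statement.
\end{proof}

\subsection{Exact generation for smooth amplitudes.}

The amplitudes in the last proof fluctuate on arbitrarily small scales. A known bound on derivatives excludes them.

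\begin{theorem}
Suppose that $\sum_l4^{-l}c_l<\infty$. Then {\tt EVENT}, with {\tt SURVEX} in place of {\tt SURV}, gives independent unit-weight events distributed exactly as $d\sigma/\sigma$. The mean number of calls per event is at most
\begin{equation}
\frac1\eta\Bigl(11552+\sum_{l\ge1}a_l^2c_l\Bigr)<\infty .
\end{equation}
Rules {\tt QUAD} with this property exist in the following case. The law of $q$ is a mixture of a bounded number of Gaussians, of dimension at most $d$ and of bounded widths. On each component the $q$-derivatives of $\zeta$ up to some order $r>d/2$ are bounded by a known constant, independent of $x$.
\end{theorem}

\begin{proof}
Put $m_0=0$, and let $j$ be the first $l$ with $|m_l|\ge3\cdot2^{-l}$. If $m=0$ there is no such $l$, and the function returns 0 almost surely, as it should. Otherwise $j$ is finite and $m_j$ has the sign of $m$. The conditions at $l=j$ and $l=j-1$ give
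$$
2\cdot2^{-j}\le|m|<8\cdot2^{-j}.
$$

Step 3 is reached with probability $a_j^2$. Its initial coin has probability $p=(1-|m|)/2$, and $2p<1-2^{-j}$. The first use of {\tt LIN} is therefore legitimate. After negation it gives a coin with probability $|m|$, at a mean cost of at most $19\cdot2^j$ calls.

If $a_j<1$, then $|m|/a_j<1/2$. The second use of {\tt LIN} then gives a coin with probability $|m|/a_j$ from at most $19/a_j$ of the previous coins on average. If $a_j=1$, that coin is already available. In both cases the function returns 1 with probability $a_j^2(|m|/a_j)^2=m^2$.

By Wald's identity, step 3 contributes to the mean cost of a trial at most
$$
a_j^2\cdot2\cdot\frac{19}{a_j}\cdot19\cdot2^j=722\,a_j2^j\le11552 .
$$
The number $m_l$ is calculated with probability at most $a_l^2\le256\cdot4^{-l}$. Division by the acceptance probability $\eta$ gives the stated cost.

For the last statement, surround the centre of each Gaussian by a cube of side $O(\sqrt l)$ which misses probability at most $2^{-l-1}$. Divide it into cubes whose side is a small constant times $2^{-l/r}$. On each of them, interpolate $\zeta$ on a product grid with $r$ nodes per axis. By Taylor's formula the error is at most $2^{-l-1}$. Let $m_l$ be the integral of this piecewise polynomial against the mixture. Then $|m_l-m|\le2^{-l}$ and $c_l=O(l^{d/2}2^{ld/r})$, so the series converges for $r>d/2$.
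\end{proof}

The classical way to be exact is to refine the quadrature until the comparison of $U$ with $m^2$ is decided (the series method, \cite{devroye}, Ch.~IV). It reaches level $l$ with probability of order $|m|2^{-l}$, and with the same rules it needs $r>d$. Theorem~3 halves this threshold, so two derivatives suffice for one loop. We have not optimized the constant, and for analytic one-loop amplitudes the series method is the simpler choice.

\subsection{Numerical values of the bounds.}

For $L=25$, Theorem~1 gives $\beta<5.3\cdot10^{-8}$ with fewer than 58 calls per trial. If instead $\zeta$ is averaged over $N$ random loop momenta and the average is squared, the acceptance probability has the bias ${\rm Var}\,\zeta/N$. The cost of that method grows as $1/\beta$ rather than $\ln(1/\beta)$. A product quadrature with only four nodes per axis takes $4^8=65536$ calls for a four-loop term, and under assumption~(\ref{maj}) alone it guarantees nothing. In Theorem~1 the number of loops enters only through $\eta$.

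A solvable model shows the size of $\eta$. Take the absorption factor $1-e^{-b^2/2B}$ and $T=G\propto e^{b_0(t_1+t_2)}$, with $t_i=-\Delta_i^2$ and no cuts. In impact parameter space $|T|^2\propto e^{-b^2/4b_0}$, and $H$ corresponds to the factor $1+e^{-b^2/2B}$. By Parseval's identity, $\|A\|^2/\|T\|^2$ and $\|H\|^2/\|T\|^2$ are given by the upper and the lower sign in
$$
1\mp\frac2{1+2b_0/B}+\frac1{1+4b_0/B}.
$$
For $b_0=2$~GeV$^{-2}$ and $B=20$~GeV$^{-2}$ this gives $S^2=1/21$ and $\eta=1/71$. With $L=25$, every distribution is then correct to $4\cdot10^{-6}$ in total variation, at fewer than 4200 calls per event. The factor $1+0.4\eta$ between the asymptotic upper and lower bounds is below $1.006$.

Finally, let $T$ be any real amplitude which differs from this Gaussian by at most 10\% at each point, and use~(\ref{cv}). Then $\|H\|\le(1+0.1\sqrt{71})\,\|A_0\|$. The cost at $L=25$ falls below $200\,\sigma_0/\sigma$ calls per event, where $\sigma_0=\|A_0\|^2$.

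These figures are proved bounds on the number of calls. Whether an implementation runs faster than a tuned quadrature for a particular smooth one-loop process, at modest accuracy, has not been tested.

\begin{thebibliography}{99}

\bibitem{edde} V.A.~Petrov, R.A.~Ryutin, A.E.~Sobol and J.-P.~Guillaud, {\it EDDE Monte Carlo event generator}, hep-ph/0409180.

\bibitem{edde2} V.A.~Petrov, R.A.~Ryutin, A.E.~Sobol and J.-P.~Guillaud, {\it EDDE Monte Carlo event generator. Version 2.1}, arXiv:0711.1794.

\bibitem{exdiff} R.A.~Ryutin, {\it ExDiff Monte Carlo generator for Exclusive Diffraction. Version 2.0}, arXiv:1805.08591.

\bibitem{sc} L.A.~Harland-Lang, V.A.~Khoze and M.G.~Ryskin, {\it Exclusive physics at the LHC with SuperChic 2}, arXiv:1508.02718.

\bibitem{gr} M.~Mieskolainen, {\it GRANIITTI: A Monte Carlo event generator for high energy diffraction}, arXiv:1910.06300.

\bibitem{ls} P.~Lebiedowicz and A.~Szczurek, {\it Revision of absorption corrections for the $pp\to pp\pi^+\pi^-$ process}, arXiv:1504.07560.

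\bibitem{pipi} R.A.~Ryutin, {\it Central exclusive diffractive production of two-pion continuum at hadron colliders}, arXiv:1910.06683.

\bibitem{kk} W.~Kilian and T.~Kleinschmidt, {\it Numerical evaluation of Feynman loop integrals by reduction to tree graphs}, arXiv:0912.3495.

\bibitem{nn} K.~Danziger, T.~Jan{\ss}en, S.~Schumann and F.~Siegert, {\it Accelerating Monte Carlo event generation -- rejection sampling using neural network event-weight estimates}, arXiv:2109.11964.

\bibitem{ko} M.S.~Keane and G.L.~O'Brien, {\it A Bernoulli factory}, ACM Trans. Model. Comput. Simul. {\bf 4} (1994) 213.

\bibitem{np} \c{S}.~Nacu and Y.~Peres, {\it Fast simulation of new coins from old}, Ann. Appl. Probab. {\bf 15} (2005) 93.

\bibitem{lat} K.~{\L}atuszy\'nski, I.~Kosmidis, O.~Papaspiliopoulos and G.O.~Roberts, {\it Simulating events of unknown probabilities via reverse time martingales}, arXiv:0907.4018.

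\bibitem{huber} M.~Huber, {\it Nearly optimal Bernoulli factories for linear functions}, Combin. Probab. Comput. {\bf 25} (2016) 577, arXiv:1308.1562.

\bibitem{lv} J.C.H.~Lee and P.~Valiant, {\it Uncertainty about uncertainty: optimal adaptive algorithms for estimating mixtures of unknown coins}, arXiv:1904.09228.

\bibitem{wald} A.~Wald, {\it Sequential Analysis}, Wiley, 1947.

\bibitem{ccdr} F.~Chen, S.~Chewi, C.~Daskalakis and A.~Rakhlin, {\it High-accuracy log-concave sampling with stochastic queries}, arXiv:2602.14342.

\bibitem{feller} W.~Feller, {\it An Introduction to Probability Theory and Its Applications}, Vol.~1, 3rd ed., Wiley, 1968.

\bibitem{devroye} L.~Devroye, {\it Non-Uniform Random Variate Generation}, Springer, 1986.

\end{thebibliography}

\end{document}
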